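# Interspecies entanglement in a mixture of two pseudospin-½ Bose gases: a uniform law and its relation to classical bifurcations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-spin Hamiltonian of a uniform mixture of two pseudospin-½ Bose gases with interspecies spin exchange. For the lowest state of every magnetization sector, we prove an explicit formula for the interspecies entanglement entropy. Its error is bounded by an absolute constant for all atom numbers and all couplings, including the classical bifurcation points. The largest entropy attainable in each sector follows in closed form. For large spins with a fixed ratio different from one, we also obtain the constant terms and locate the maxima. The reported coincidence of maximal entanglement with classical bifurcation holds at the pitchfork, where the entropy is $\frac23\ln S$ to leading order. It fails at the second bifurcation, where the entropy is only $\frac13\ln S$. A maximum of $\frac12\ln S$ occurs at a different coupling, which we determine.

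## I. Introduction

Hines, McKenzie and Milburn conjectured that ground-state entanglement peaks at a supercritical pitchfork bifurcation of the classical limit [1]. Quantitative work on such questions has relied largely on scaling arguments and numerics. In this way Vidal, Dusuel and Barthel found the entropies $\frac13\ln N$ and $\frac12\ln N$ at the critical point and in the broken phase of the two-level BCS model [2]. For bosons in a double well, a continuum approximation gives a quartic potential at the pitchfork and anomalous scaling of the entropy [3,4]. In atom–molecule condensates the entropy need not peak at a bifurcation [5]. Rigorous logarithmic upper bounds are known for gapped collective systems [6], but they do not locate a peak.

A mixture of two pseudospin-½ Bose gases with spin exchange reduces to two coupled giant spins [7]. Wu and Shi showed that, for unequal spins, its classical dynamics has two distinct bifurcations [8]. They concluded from numerical results that the quantum state attached to each bifurcating fixed point is most entangled at its bifurcation, although it is not the ground state there. They also obtained the ground states in a harmonic approximation, which does not apply at the bifurcations. For two species with isotropic coupling, the dependence of the entropy on the population imbalance was studied in Ref. [9].

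Here we determine the entropy rigorously on the whole parameter space of this model. The main result, Theorem 2, expresses it through one classical length, with an error independent of all parameters. Theorem 3 gives its supremum in every sector. Theorems 4 and 5 sharpen these results for a fixed spin ratio. They prove the conclusion of Ref. [8] at one bifurcation and disprove it at the other.

Section II reduces the model to an exact one-dimensional form. Section III treats the classical minima, and Sec. IV identifies the sector of the quantum ground state. The uniform law is proved in Sec. V and applied to the bifurcations in Sec. VI. Section VII is a summary. Two appendices contain the classical algebra and the continuum limits.

## II. The model

The Hamiltonian is

$$
\hat H=J_\perp(\hat S_{ax}\hat S_{bx}+\hat S_{ay}\hat S_{by})+J_z\hat S_{az}\hat S_{bz},\qquad S_a\ge S_b\ge\tfrac12, \tag{1}
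$$

where $2S_a$ and $2S_b$ are the atom numbers. We assume $J_\perp\ne0$. Rotating one spin by $\pi$ about the $z$ axis reverses $J_\perp$ without changing the entanglement. We may therefore set $J_\perp=-1$ and $J_z=\Delta$, where $\Delta=J_z/|J_\perp|$ in the original units. For positive couplings, $\Delta=1/\eta$ in the notation of Ref. [8].

The magnetization $M=S_{az}+S_{bz}$ is conserved, and by symmetry we take $M\ge0$. Define

$$
A=S_a+\tfrac12,\quad B=S_b+\tfrac12,\quad R=A+B,\quad d=A-B,
$$

$$
\mu=\min(M,d),\quad \nu=\max(M,d),\quad \alpha=\nu-\mu,\quad\beta=\nu+\mu,\quad L=R-\nu .
$$

The integer $L$ is the dimension of the sector.

For classical spins of lengths $A$ and $B$, the four populations $A\pm S_{az}$, $B\pm S_{bz}$ can be ordered as

$$
(p_1,p_2,p_3,p_4)=(x,\ x+\alpha,\ y,\ y+\beta),\qquad y=L-x,\quad 0\le x\le L .
$$

Here $x=\min(A-S_{az},B+S_{bz})$. Put

$$
z=S_{az}-S_{bz}=y-x+\mu,\qquad u^2=p_1p_2,\qquad v^2=p_3p_4,\qquad g=uv .
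$$

The classical energy, minimized over the relative azimuth, is

$$
V(x)=\tfrac14\Delta(M^2-z^2)-g(x). \tag{2}
$$

The product basis states sit at $x=n+\frac12$, with $n=0,\dots,L-1$. The matrix element between $n-1$ and $n$ is $-g(n)/2$. Since $z(n)^2+z(n+1)^2=2z(n+\frac12)^2+2$, every real unit vector satisfies

$$
\langle\psi|\hat H|\psi\rangle=\frac\Delta4+\frac12\sum_{k=0}^{L}\Big[g(k)(\psi_k-\psi_{k-1})^2+V(k)(\psi_k^2+\psi_{k-1}^2)\Big], \tag{3}
$$

with $\psi_{-1}=\psi_L=0$. Potential curves for tridiagonal matrices are familiar from the discrete WKB method [10]. With the spin lengths $A$ and $B$, Eq. (3) is exact.

By the Perron–Frobenius theorem, the lowest state $\psi$ of the sector is unique and has positive components. These are its Schmidt coefficients, so its entanglement entropy is

$$
\mathcal E_M(\Delta)=-\sum_n\psi_n^2\ln\psi_n^2 .
$$

We write $f\lesssim f_1$ for $f\le Cf_1$, and $f\asymp f_1$ if both inequalities hold. All constants are absolute, except in Sec. VI C and Appendix B, where they may depend on the stated limiting parameters.

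## III. Classical minima and bifurcations

Let $I_+$ be the part of $[0,L]$ on which $z\ge0$. It is an interval of length at least $L/2$. Define a folding map by $\hat x=x$ on $I_+$ and $\hat x=L+\mu-x$ elsewhere. Then $\hat x\in I_+$ and $z(\hat x)=|z(x)|$. Appendix A shows that

$$
g^2|_{z}-g^2|_{-z}=R\mu\nu z . \tag{4}
$$

Hence $V(x)\ge V(\hat x)$.

In the interior of $I_+$ set $h=g'/z$, where primes denote $d/dx$. Appendix A gives

$$
V'=z(\Delta-h),\qquad V''+\frac{2V'}z=-zh'=gF, \tag{5}
$$

$$
h=\frac1g\left[\frac{R^2-z^2+\alpha^2}{4}-\frac{\mu\nu(2x+\alpha)}{2z}\right], \tag{6}
$$

$$
F=\frac{\alpha^2}{4}\left(\frac1{u^2}-\frac1{v^2}\right)^2+\mu\nu\left(\frac{2x+\alpha}{zu^2v^2}+\frac1{v^4}\right). \tag{7}
$$

Since $F\ge0$ and $dV/d(z^2)=(h-\Delta)/4$, the potential is **convex as a function of $z^2$ on $I_+$**.

Let $x_0$ minimize $V$ on $I_+$, and let $z_0$ and $g_0$ be the values of $z$ and $g$ there. There are three cases, and in each we define a frequency $\omega\ge0$.

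**(1)** If $\mu=0$ and $\Delta\le h_0\equiv(R^2+\nu^2)/(R^2-\nu^2)$, then $z_0=0$ and $\omega^2=2g_0(h_0-\Delta)$.

**(2)** If $M=d$ and $\Delta\ge\Delta_H\equiv2\sqrt{AB}/R$, then $x_0=0$, $z_0=R$ and $\omega^2=R^2(\Delta^2-\Delta_H^2)$.

**(3)** Otherwise $x_0$ is the unique interior solution of $h(x_0)=\Delta$, and $\omega^2=g_0^2F(x_0)$.

Cases (1) and (2) overlap only for $M=d=0$ and $\Delta=1$, where either choice may be made.

For $M=0$, case (1) is the fixed point with both spins in the $xy$ plane. If $d>0$, it undergoes a supercritical pitchfork bifurcation at

$$
\Delta_P=\frac{A^2+B^2}{2AB}.
$$

Case (2) is the fixed point with the spins antiparallel along $z$. If $d>0$, its stability eigenvalues, computed in Ref. [8], collide at $\Delta_H$ and form a complex quartet. This is a Hamiltonian Hopf bifurcation. Up to the shift $S\to S+\frac12$, we have $\Delta_P=1/\eta_2$ and $\Delta_H=1/\eta_1$ in the notation of Ref. [8].

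Finally, put $\xi=x-x_0$ and

$$
W=V-V(x_0)\ge0,\qquad q=W+g=g_0+\tfrac14\Delta(z_0^2-z^2).
$$

Thus $q$ is a quadratic polynomial with $q(x)=q(\hat x)$. In all three cases,

$$
P\equiv W(q+g)=q^2-g^2=\xi^2\big[\omega^2+(\Delta^2-1)\,\xi(\xi-2z_0)\big]. \tag{8}
$$

## IV. Quantum ground states

The magnetization of the ground state was found approximately and numerically in Ref. [8]. It follows exactly from an argument of the type used by Mattis and Nishimori [11], which we include for completeness.

**Theorem 1.** *For all $S_a$ and $S_b$, the ground states have $|M|=S_a+S_b$ if $\Delta<-1$, $|M|\le\frac12$ if $|\Delta|<1$, and $|M|=d$ if $\Delta>1$.*

*Proof.* For $\Delta<-1$, both terms of $\hat H=-\hat{\mathbf S}_a\cdot\hat{\mathbf S}_b+(1+\Delta)\hat S_{az}\hat S_{bz}$ are minimized by the two fully polarized states. No other state minimizes the second term.

In the other regimes, rotations of the spins bring the $(xx,yy,zz)$ couplings to $(-1,\Delta,-1)$ for $|\Delta|<1$ and to $(-\Delta,-1,1)$ for $\Delta>1$. All four products $\hat S_{a\pm}\hat S_{b\pm}$ and $\hat S_{a\pm}\hat S_{b\mp}$ then have negative coefficients. The matrix splits into two irreducible parity blocks, so the ground state is at most doubly degenerate. A change of $|M|$ would require a degeneracy of at least three. Hence $|M|$ is constant on each interval.

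The limit $\Delta\to\infty$ gives $|M|=d$. At $\Delta=-1$ the ground states form the multiplet of spin $S_a+S_b$. In it, $\langle\hat S_{az}\hat S_{bz}\rangle=c_0+c_1M^2$ by the Wigner–Eckart theorem. Here $c_1>0$, because only the polarized states attain the value $S_aS_b$. First-order perturbation theory in $1+\Delta>0$ therefore selects the least $|M|$. ∎

## V. Entanglement in all parameter regimes

Let $w$ be the largest $r\in(0,L]$ such that

$$
\boxed{\ \omega^2+|\Delta^2-1|\,r(r+z_0)\ \le\ \prod_{i=1}^4\Big(1+\frac{p_i(x_0)}{r}\Big).\ } \tag{9}
$$

The left side is nondecreasing in $r$. The right side is decreasing and diverges as $r\to0$. So (9) holds exactly for $r\le w$, with equality at $r=w$ if $w<L$.

The length $w$ is the distance over which the potential energy matches the kinetic energy $g/r^2$. Choosing a scale in this way follows the treatment of polynomial potentials by Fefferman and Phong [12].

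**Theorem 2.** *There is an absolute constant $C$ such that, for all $S_a$, $S_b$, $M$ and $\Delta$,*

$$
\big|\mathcal E_M(\Delta)-\ln(1+w)\big|\le C,\qquad \max_n\psi_n^2\le \frac C{1+w}. \tag{10}
$$

In particular, the same law holds for every Rényi entropy of order between $1$ and $\infty$. The proof occupies the next three subsections.

### A. Scales and the zero-point energy

The claim is trivial for $L\le16$, so assume $L>16$. Set $r=\max(w,16)$ and

$$
G^2=\prod_i\big(p_i(x_0)+r\big),\qquad \Pi=r^2\big[\omega^2+|\Delta^2-1|r(r+z_0)\big],
$$

$$
Q=\max_{|\xi|\le r}|q|,\qquad\epsilon=Q/r^2 .
$$

Inequality (9) reads $\Pi\le G^2/r^2$.

We use the equivalence of norms on polynomials of degree at most four. On any interval of length $\asymp r$ within distance $O(r)$ of $x_0$, the maximum modulus of $\sum_j c_j\xi^j$ is $\asymp\sum_j|c_j|r^j$. The $j$th derivative there is $\lesssim r^{-j}$ times this quantity. By (8), the maximum of $|P|$ on any such interval is $\asymp\Pi$.

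Choose an interval in $I_+$ of length $r/2$ that contains $x_0$, and let $I'$ be its middle half. On $I'$,

$$
p_i\ge r/8,\qquad p_i\asymp p_i(x_0)+r,\qquad g\asymp G,\qquad z\ge r/4 . \tag{11}
$$

Since $q^2=g^2+P$ with $P\ge0$ on $I'$, we get $Q^2\asymp G^2+\Pi$.

If $r=w$, then $Q\asymp G$, and $W\le P/g\lesssim\epsilon$ on $I'$. If $r=16>w$, then $\Pi\asymp Q^2$, and $W\le Q\lesssim\epsilon$ on $I'$. In both cases,

$$
W\lesssim\epsilon\ \text{ on } I',\qquad\text{and}\qquad \Pi\asymp Q^2/r^2\ \text{ if } r<L . \tag{12}
$$

Let $\lambda$ be the lowest energy in the sector minus $V(x_0)+\Delta/4$. The interval $I'$ contains an interval with integer end points and length at least $r/8$. A tent function on it, inserted in (3), gives

$$
0\le\lambda\lesssim\epsilon . \tag{13}
$$

### B. Upper bound

We claim that for every $x\in[0,L]$,

$$
|\hat x-x_0|\lesssim r\,\big(1+W(x)/\epsilon\big). \tag{14}
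$$

It suffices to consider $|\hat x-x_0|>r$, which forces $r<L$. Let $x_1$ be the point at distance $r$ from $x_0$ toward $\hat x$. Between $x_0$ and $x_1$, the function $W$ is monotone and $W\ge P/(2Q)$. Hence (12) gives $W(x_1)\gtrsim\epsilon$.

Write $\hat z$ and $z_1$ for the values of $z$ at $\hat x$ and $x_1$. Convexity in $z^2$ yields

$$
\frac{W(\hat x)}{W(x_1)}\ge\frac{|\hat z^2-z_0^2|}{|z_1^2-z_0^2|}=\frac{|\hat x-x_0|}{r}\,\frac{\hat z+z_0}{z_1+z_0}\ge\frac{|\hat x-x_0|}{2r}.
$$

Together with $W(x)\ge W(\hat x)$, this proves (14).

Equations (3) and (13) give $\sum_nW(n)\psi_n^2\lesssim\epsilon$. Hence $\sum_n|\hat n-x_0|\psi_n^2\lesssim r$. The Gibbs inequality then implies

$$
\mathcal E_M\le\sum_n\psi_n^2\frac{|\hat n-x_0|}{r}+\ln\sum_ne^{-|\hat n-x_0|/r}\le\ln r+C . \tag{15}
$$

### C. Lower bound

We may assume $r=w$, since otherwise $w<16$ and nothing remains to be proved. The eigenvalue equation is

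$$
g(n)(\psi_n-\psi_{n-1})+g(n+1)(\psi_n-\psi_{n+1})+[W(n)+W(n+1)]\psi_n=2\lambda\psi_n .
$$

Let $\psi$ attain its maximum $\psi_*$ at $n_*$. There the first two terms are nonnegative, so $W(n_*)\le2\lambda$. By (13) and (14), $|\hat n_*-x_0|\lesssim r$.

Because $W\ge0$ and $\psi\ge0$, the eigenvalue equation also implies

$$
q(n)(\psi_n-\psi_{n-1})+q(n+1)(\psi_n-\psi_{n+1})\le2\lambda\psi_n .
$$

Suppose $n_*+\frac12\le L/2$. Take $1\le j\le r/4$ and $k=n_*+j$, and sum this inequality over $n_*\le n<k$. The sum telescopes, and the boundary term at $n_*$ is nonnegative. Therefore

$$
q(k)(\psi_{k-1}-\psi_k)\le2\lambda j\psi_* . \tag{16}
$$

Both $k$ and $\hat k$ lie in $[j,L-j]$, and $|\hat k-x_0|\lesssim r$. Hence

$$
p_i(\hat k)\gtrsim\big(p_i(x_0)+r\big)\frac{p_i(\hat k)}{p_i(\hat k)+r}.
$$

At $\hat k$, two populations are at least $L/2\ge r/2$, and the other two are at least $j$. It follows that

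$$
q(k)=q(\hat k)\ge g(\hat k)\gtrsim Gj/r .
$$

Since $\lambda\lesssim G/r^2$, Eq. (16) gives $\psi_{k-1}-\psi_k\lesssim\psi_*/r$. Thus $\psi_n\ge\psi_*/2$ on $\gtrsim r$ sites, and normalization gives $\psi_*^2\lesssim1/r$.

If $n_*+\frac12>L/2$, the same argument applies with the sum taken to the left and $k=n_*+1-j$. Finally, $\mathcal E_M\ge-\ln\psi_*^2$, which together with (15) proves Theorem 2. ∎

### D. The ground states

For $|\Delta|<1$ and integer $d$, the ground state has $M=0$ and belongs to case (1). For $\Delta>1$ it has $M=\pm d$ and belongs to case (2). In both situations the second term on the left of (9) is $\lesssim\omega^2$. The right side is $\asymp A^2B^2/r^4$ in the first and $\asymp AB/r^2$ in the second. Therefore

$$
w\asymp\begin{cases}\min\big\{L,\ \sqrt{AB}\,[d^2+2AB(1-\Delta)]^{-1/4}\big\},&|\Delta|<1,\ M=0,\\[2pt]
\min\big\{L,\ \sqrt{AB}\,[d^2+R^2(\Delta^2-1)]^{-1/2}\big\},&\Delta>1,\ M=d.\end{cases} \tag{17}
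$$

These formulas remain valid arbitrarily close to the transition at $\Delta=1$, for any imbalance.

## VI. Bifurcation and entanglement

### A. The largest entropy in each sector

Put $\tilde\mu=\min(\mu,L)$ and $\tilde\nu=\min(\nu,L)$.

**Theorem 3.** *For all $S_a$, $S_b$ and $M$, with an absolutely bounded error,*

$$
\sup_\Delta\mathcal E_M(\Delta)=\ln L-\tfrac13\ln(1+\tilde\nu)-\tfrac16\ln(1+\tilde\mu)+O(1). \tag{18}
$$

*Proof.* Let $w_*=L(1+\tilde\nu)^{-1/3}(1+\tilde\mu)^{-1/6}$, so that $w_*\gtrsim1$. By Theorem 2, it suffices to show that $\sup_\Delta w\asymp w_*$. We use

$$
u^2,v^2\le2LR,\qquad \nu/R\asymp\tilde\nu/L,\qquad v^2-u^2=Rz-\mu\nu .
$$

*Upper bound.* We may assume $w>16$, so that $r=w$. On $I'$, for $j\le2$, the $j$th derivatives of $g$ and $q$ are $\lesssim Gw^{-j}$, and that of $P$ is $\lesssim G^2w^{-2-j}$. Since $W=P/(q+g)$, Eqs. (5) and (11) give

$$
|V'|\lesssim Gw^{-3},\qquad F\lesssim w^{-4}\qquad\text{on } I' . \tag{19}
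$$

Next put $\zeta=\min(z/L,1)$. We claim that throughout the interior of $I_+$,

$$
L^4F\gtrsim\tilde\nu^2\zeta^2+\tilde\mu\tilde\nu/\zeta . \tag{20}
$$

We have $(2x+\alpha)/u^2\ge1/L$. Also $\mu/z\gtrsim\tilde\mu/(L\zeta)$, because $z\le L+\mu$. So the second part of (7) gives the second term of (20).

That term controls the first one unless $\tilde\mu<\tilde\nu\zeta/4$. In this remaining case $\mu<\min(\nu,z)/4$, so $\alpha\ge3\nu/4$ and $v^2-u^2\ge3Rz/4$. The first part of (7) is then $\gtrsim\nu^2z^2/(L^4R^2)\gtrsim\tilde\nu^2\zeta^2/L^4$. This proves (20).

On $I'$ we have $\zeta\ge w/(4L)$. Equation (19) and the first term of (20) thus give $(L/w)^6\gtrsim\tilde\nu^2$. The geometric mean of the two terms of (20), with weights $\frac13$ and $\frac23$, gives $(L/w)^4\gtrsim\tilde\nu^{4/3}\tilde\mu^{2/3}$. Together with $w\le L$, these bounds imply $w\lesssim w_*$.

*Lower bound for $\mu=0$.* Take $\Delta=h_0$. Then $z_0=\omega=0$, $\Delta^2-1\asymp\nu^2/L^2$ and $g_0\asymp LR$. The right side of (9) is at least $g_0^2/r^4$. So (9) holds for $r=cw_*$ with a small absolute constant $c$.

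*Lower bound for $\mu\ge\frac12$.* Let $\theta=(\tilde\mu/\tilde\nu)^{1/3}$. Choose $x_0$ so that $y-x=L\theta/2$, and take $\Delta=h(x_0)$. At this point $x_0\ge L/4$, $z_0=L\theta/2+\mu$, and

$$
u^2\asymp L(L+\alpha),\qquad v^2\asymp LR,\qquad v^2-u^2=\tfrac12RL\theta+\mu L\lesssim RL\theta,\qquad \frac\mu{z_0}\le\frac{2\tilde\mu}{L\theta}.
$$

Substitution in (7) shows that each term is $\lesssim\tilde\nu^2\theta^2/L^4\asymp w_*^{-4}$. Thus $\omega^2\lesssim g_0^2/w_*^4$.

To bound the other term in (9), evaluate (8) at $\xi=z_0$ and use (4):

$$
(\Delta^2-1)z_0^2=\omega^2-\frac{R\mu\nu}{z_0}=\omega^2-\frac{\mu\nu(2x_0+\alpha)}{z_0}-\mu\nu .
$$

By (7), $\omega^2\ge\mu\nu(2x_0+\alpha)/z_0$. Hence

$$
|\Delta^2-1|z_0^2\le\omega^2+\mu\nu\le\omega^2(1+z_0/x_0).
$$

Since $w_*\lesssim L\theta\lesssim\min(x_0,z_0)$, the left side of (9) is $\lesssim\omega^2$ for $r\le w_*$. Again (9) holds for $r=cw_*$. ∎

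### B. The two bifurcations at arbitrary imbalance

The two bifurcating fixed points lie in the sectors $M=0$ and $M=d$. For $d>0$, both sectors have $L=2S_b+1$. Put $D=1+\min(d,L)$, so that $D\asymp dB/A$.

**Table I.** The coefficient $c$ in $\mathcal E_M=\ln L-c\ln D+O(1)$, valid uniformly for $d>0$. The first row requires integer $d$. An asterisk marks the ground state.

| Sector | At $\Delta_H$ | At $\Delta_P$ | Supremum over $\Delta$ |
|---|---|---|---|
| $M=0$ (bifurcates at $\Delta_P$) | $1/2$ * | $1/3$ | $1/3$ |
| $M=d$ (bifurcates at $\Delta_H$) | $2/3$ | $1$ * | $1/2$ |

The last column is Theorem 3. The starred entries follow from (17), using $1-\Delta_H^2=d^2/R^2$ and $\Delta_P^2-1\asymp d^2/B^2$. For the other two entries $\omega=0$, and the two sides of (9) are as follows.

- For $M=0$ at $\Delta_P$, they are $\asymp d^2r^2/B^2$ and $\asymp A^2B^2/r^4$. Hence $w\asymp LD^{-1/3}$.
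- For $M=d$ at $\Delta_H$, they are $\asymp d^2r/A$ and $\asymp AB/r^2$. Hence $w\asymp LD^{-2/3}$.

So the entropy at the pitchfork is within a constant of the supremum for its sector. At the Hopf bifurcation it falls short by $\frac16\ln D+O(1)$, which is unbounded. There the bifurcating state is even less entangled than the ground state, by the same amount.

One sentence in Sec. VII of Ref. [8] pairs the sectors and bifurcation values in the opposite order. We have followed the stability analysis and the stated conclusion of that paper. Table I excludes the opposite pairing as well.

### C. A fixed ratio of the spins

Now let $S_b\to\infty$ with $S_a/S_b\to\rho\in(1,\infty)$. Define

$$
\ell_P=\Big(\frac{2A^2B^2}{Rd}\Big)^{1/3},\qquad \tau_P=\frac{2\ell_P^4}{AB}(\Delta-\Delta_P),
$$

$$
\ell_H=\Big(\frac{2RAB}{d^2}\Big)^{1/3},\qquad \tau_H=2\ell_H^2\Big(\frac{\Delta}{\Delta_H}-1\Big).
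$$

Then $\ell_P\asymp S_b^{2/3}$ and $\ell_H\asymp S_b^{1/3}$, and both critical windows have width $\asymp S_b^{-2/3}$. Using the unshifted bifurcation values of Ref. [8] changes $\tau_P$ and $\tau_H$ only by $o(1)$.

Let $\Phi_M(\tau)$ and $\Psi(\tau)$ denote $-\int\phi^2\ln\phi^2\,dt$ for the normalized ground states $\phi$ of, respectively,

$$
-\partial_t^2+t^4-\tau t^2-2Mt\ \ \text{ on }\mathbb R,\qquad\qquad -\partial_t\,t\,\partial_t+t^2+\tau t\ \ \text{ on }(0,\infty). \tag{21}
$$

In the second problem, $\phi$ is bounded at the origin.

**Theorem 4.** *In this limit the following hold.*

*(a) If $M$ is fixed and $\tau_P\to\tau$, then $\mathcal E_M=\ln\ell_P+\Phi_M(\tau)+o(1)$. Moreover, $\Phi_0'(\tau)>0$ for $\tau\le0$.*

*(b) If $M=d$ and $\tau_H\to\tau$, then $\mathcal E_d=\ln\ell_H+\Psi(\tau)+o(1)$. Moreover, $\Psi'(\tau)<0$ for $\tau\ge0$.*

*(c) Let $M/S_b\to m<\rho+1$, and let $\Delta$ have a finite limit. Assume that this limit is below $\lim\Delta_P$ if $m=0$, and below $\lim\Delta_H$ if $m=\rho-1$. Then $\mathcal E_M=\frac12\ln(\pi e\,g_0/\omega)+o(1)$.*

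The proof is in Appendix B. By part (b), the scaling function passes through the Hopf bifurcation with nonzero slope. The leading terms $\frac13\ln S_b$ and $\frac12\ln S_b$ agree with those argued for the two-level BCS model in Ref. [2].

**Theorem 5.** *In the same limit, the supremum over $\Delta$ is attained in the following sectors.*

*(a) For fixed $M$, every maximizer is $\Delta_P+O(S_b^{-2/3})$, and*

$$
\max_\Delta\mathcal E_M=\ln\ell_P+\max_\tau\Phi_M(\tau)+o(1).
$$

*For $M=0$, the shift from $\Delta_P$ is positive and of exact order $S_b^{-2/3}$.*

*(b) For $M=d$, the function $F$ has a unique minimum point $x_*$ in $I_+$. Every maximizer is $h(x_*)+o(1)$, the difference $\Delta_H-h(x_*)$ has a positive limit, and*

$$
\max_\Delta\mathcal E_d=\tfrac12\ln(\pi e)-\tfrac14\ln F(x_*)+o(1).
$$

*Proof.* Consider any $\Delta$ at which the entropy is within $1$ of its supremum. By Theorems 2 and 3, $w\asymp w_*$.

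(a) Here $w\asymp B^{2/3}$. Equations (11), (19) and (20) give $z\asymp B^{2/3}$ on $I'$. At these points (6) gives $h=\Delta_P+O(B^{-2/3})$. Also, by (5) and (19),

$$
|\Delta-h|=|V'|/z\lesssim B^2w^{-4}\lesssim B^{-2/3}.
$$

So $\tau_P$ is bounded, and the supremum is attained by continuity. By Theorem 4(a), every limit point of the maximizing $\tau_P$ maximizes $\Phi_M$. For $M=0$, such a point is positive.

(b) For $M=d$, Eq. (7) becomes

$$
F=d^2\left[\frac{2}{xzy(y+2d)}+\frac1{y^2(y+2d)^2}\right]. \tag{22}
$$

Each term is the reciprocal of a product of positive, nonconstant affine functions of $x$, so it is strictly convex. In addition, $F$ diverges at both ends of $I_+$. Thus $x_*$ is unique and interior. The same holds for the limit of $B^2F$ as a function of $x/B$. Since $h$ decreases strictly from $h(0)=\Delta_H$, the difference $\Delta_H-h(x_*)$ has a positive limit.

Here $w\asymp B^{1/2}$, so (19) and (22) force $x,y,z\gtrsim B$ on $I'$, and hence at $x_0$. Therefore $\Delta=h(x_0)$ stays in a compact subset of $(-\infty,\lim\Delta_H)$. On this set Theorem 4(c) gives, uniformly,

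$$
\mathcal E_d=\tfrac12\ln(\pi e)-\tfrac14\ln F(x_0)+o(1).
$$

Maximizing proves the claim. ∎

Part (a) establishes, within the sector $M=0$, the behavior conjectured in Ref. [1]. This includes the approach of the peak from the unstable side.

As an example of part (b), take $S_a=3S_b$, the ratio used in Ref. [8]. With $x=Ls$, to leading order,

$$
L^2F=\frac{3}{s(1-s)^2(3-s)^2},\qquad h=\frac{3-6s+2s^2}{2(1-s)^{3/2}(3-s)^{1/2}} .
$$

The minimum of $F$ satisfies $5s^2-12s+3=0$, so $s=(6-\sqrt{21})/5$ and $h\approx0.730$. The entanglement maximum therefore tends to

$$
J_\perp/J_z\approx1.37,
$$

whereas the bifurcation is at $J_\perp/J_z=2/\sqrt3\approx1.155$.

## VII. Summary

We have determined the entanglement entropy of the lowest state in every magnetization sector of the uniform mixture, up to an absolute constant. It equals $\ln(1+w)$, where $w$ is fixed by the classical inequality (9). Its supremum over the couplings obeys Eq. (18), in which magnetization and population imbalance enter symmetrically.

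For unequal spins with a fixed ratio, the two classical bifurcations behave differently. At the pitchfork the entropy is $\frac23\ln S_b+O(1)$, and the maximum converges to the bifurcation. At the Hopf bifurcation it is $\frac13\ln S_b+O(1)$. In that sector the maximum is $\frac12\ln S_b+O(1)$ and stays a finite distance away.

We have not optimized the absolute constants or evaluated the functions $\Phi_M$ and $\Psi$. Higher states within a sector and mixtures in an external potential are not treated.

## Appendix A: The classical potential

Put $X=x+\alpha/2$ and $Y=y+\beta/2$. Then

$$
X+Y=R,\quad Y-X=z,\quad u^2=X^2-\tfrac14\alpha^2,\quad v^2=Y^2-\tfrac14\beta^2,\quad\beta^2-\alpha^2=4\mu\nu .
$$

It follows that $v^2-u^2=Rz-\mu\nu$ and

$$
16g^2=z^4-2(R^2+\mu^2+\nu^2)z^2+8R\mu\nu z+\text{const}. \tag{A1}
$$

This proves (4).

From $u'=X/u$, $v'=-Y/v$, $u''=-\alpha^2/(4u^3)$ and $v''=-\beta^2/(4v^3)$, we obtain

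$$
gg'=Xv^2-Yu^2=z\big(XY+\tfrac14\alpha^2\big)-\mu\nu X,
$$

$$
-gg''=\frac{\alpha^2v^2}{4u^2}+\frac{\beta^2u^2}{4v^2}+2XY .
$$

The first identity is (6). Combining the two gives

$$
-g\Big(g''+\frac{2g'}z\Big)=\frac{\alpha^2}4\Big(\frac vu-\frac uv\Big)^2+\mu\nu\Big(\frac{2X}z+\frac{u^2}{v^2}\Big)=g^2F .
$$

Since $V'=\Delta z-g'$ and $z'=-2$, Eqs. (5) and (7) follow.

For $\nu>0$, $F$ is positive in the interior of $I_+$, so $h$ is strictly decreasing. At the left end, $h\to+\infty$ if $\alpha>0$, and $h\to\Delta_H$ if $\alpha=0$. At the right end, $h\to-\infty$ if $\mu>0$, and $h\to h_0$ if $\mu=0$. For $\nu=0$, $h\equiv1$. This gives the three cases of Sec. III.

By (A1), $P=(\Delta^2-1)z^4/16$ plus a quadratic polynomial. Substituting $z=z_0-2\xi$ gives the cubic and quartic terms of (8).

If $0<x_0<L$, then $P=W(q+g)$ has a double zero at $x_0$, with coefficient $g_0V''(x_0)$. By (5), this coefficient is $\omega^2$ in cases (1) and (3). In case (2), $q=\Delta x(R-x)$ and $g^2=x^2(2A-x)(2B-x)$, so the coefficient is $\Delta^2R^2-4AB=\omega^2$. This proves (8).

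## Appendix B: Proof of Theorem 4

**Rescaling.** In each case we choose a reference point $x_c$, a length $\ell\to\infty$, a coordinate $t=\pm(x-x_c)/\ell$ and an energy unit $\varepsilon$. They will satisfy

$$
\frac{g}{2\varepsilon\ell^2}\to\gamma(t),\qquad\frac{V-V(x_c)}\varepsilon\to U(t)
$$

locally uniformly, together with the global bound

$$
V-V(x_c)\ge\varepsilon\,(c|t|-C),\qquad c>0. \tag{B1}
$$

*Case (a).* Put $s=z/2=\ell_Pt$ and $\kappa=Rd/(2AB)$, so that $\kappa^2=\Delta_P^2-1$. For bounded $t$,

$$
g^2=(A^2-s^2)(B^2-s^2)+RdMs+O(B^2).
$$

Hence

$$
V=\text{const}-(\Delta-\Delta_P)s^2+\frac{\kappa^2s^4}{2AB}-\kappa Ms+O(1).
$$

With $\varepsilon=AB/(2\ell_P^2)\asymp B^{2/3}$, we get $\gamma=1$ and $U=t^4-\tau t^2-2Mt$. Fix $t_1>0$ with $U(t_1)>1$. Convexity in $z^2$ gives (B1) for $t\ge t_1$, and folding gives it for negative $t$.

*Case (b).* Put $x=\ell_Ht$. Then

$$
V-V(0)=R(\Delta-\Delta_H)x+(\Delta_H^{-1}-\Delta)x^2+O(x^3/B),
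$$

and $\Delta_H^{-1}-\Delta_H=d^2/(2R\sqrt{AB})$. With $\varepsilon=\sqrt{AB}/\ell_H$, we get $\gamma=t$ and $U=t^2+\tau t$. Convexity in $z^2$ again gives (B1) on $I_+$. Outside $I_+$ we have $\hat x\ge d\gtrsim x$, so folding extends the bound.

*Case (c).* The results of Sec. III hold for real parameter values, so they apply to the limit of $V/B^2$ as a function of $x/B$. Under the hypotheses, this limit has a unique global minimum, which lies inside the full interval and is nondegenerate. The convergence is uniform, and is smooth near the minimum. Hence $W\asymp\xi^2$ on $[0,L]$. With $x_c=x_0$, $\ell^2=g_0/\omega\asymp B$ and $\varepsilon=\omega/2$, we get $\gamma=1$ and $U=t^2$.

**A bound on the amplitude.** By (B1), $x_0$ corresponds to a bounded value of $t$. At scale $r=\ell$ we therefore have $W\lesssim\varepsilon$ and $G\asymp\varepsilon\ell^2$, so $\Pi\lesssim G^2/\ell^2$. That is, (9) holds at $r=\ell$ up to a constant factor.

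Two populations are at least $L/2$. Replacing $\ell$ by $c\ell$ with $c<1$ thus multiplies the right side of (9) by a factor $\gtrsim c^{-2}$. Hence $w\gtrsim\ell$, and Theorem 2 gives $\psi_n^2\lesssim1/\ell$.

**Convergence of the entropy.** Let $\phi_B(t)$ be the step function equal to $\sqrt\ell\,\psi_n$ on the cell corresponding to $[n,n+1)$. These functions are uniformly bounded, and

$$
\mathcal E_M=\ln\ell-\int\phi_B^2\ln\phi_B^2\,dt .
$$

Insert in (3) the samples of a smooth function with bounded support. This shows that the upper limit of the rescaled lowest energy is at most the minimum of

$$
\int(\gamma\,\phi_t^2+U\phi^2)\,dt,\qquad\int\phi^2\,dt=1 . \tag{B2}
$$

By (B1), both $\int|t|\phi_B^2\,dt$ and the rescaled kinetic energy are then bounded. The linear interpolants of $\phi_B$ are thus bounded in $H^1$ on compact subsets of the open domain. With the amplitude and moment bounds, every subsequence has a further subsequence converging in $L^2$.

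By lower semicontinuity, the limit is a nonnegative minimizer of (B2). It is therefore the unique ground state $\phi$. In case (b), the substitution $t=\varrho^2$ turns (B2) into a radial Schrödinger problem in the plane, so no ambiguity arises at the origin.

On bounded intervals, the entropy integrals converge by dominated convergence. For the tails, use $|\phi_B^2\ln\phi_B^2|\lesssim\phi_B^{3/2}$ and Hölder's inequality:

$$
\int_{|t|>T}\phi_B^{3/2}\,dt\le\Big(\int|t|\phi_B^2\,dt\Big)^{3/4}\Big(\int_{|t|>T}|t|^{-3}\,dt\Big)^{1/4}\lesssim T^{-1/2}.
$$

This proves the three limits. In case (c), $\phi^2=e^{-t^2}/\sqrt\pi$, whose entropy is $\frac12\ln(\pi e)$.

**Signs of the derivatives.** We work on $t>0$, using evenness for $\Phi_0$. Let a dot denote $\partial_\tau$, and let $\lambda_0$ be the lowest eigenvalue. It is simple, so $\phi$ depends smoothly on $\tau$, and both $\phi$ and $\dot\phi$ decay exponentially.

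In the stated ranges of $\tau$, $U$ is increasing. The function $\gamma\phi_t$ vanishes at both ends, and its derivative $(U-\lambda_0)\phi$ changes sign once, from negative to positive. Hence $\phi$ is strictly decreasing.

Differentiating the eigenvalue equation gives

$$
\partial_t\big[\gamma\phi^2\,\partial_t(\dot\phi/\phi)\big]=(\dot U-\dot\lambda_0)\phi^2 .
$$

The bracket vanishes at both ends. By the same sign argument, $\dot\phi/\phi$ is strictly increasing when $\dot U=-t^2$, and strictly decreasing when $\dot U=t$.

The $\tau$ derivative of the entropy equals $-2\,\mathrm{Cov}(\dot\phi/\phi,\ln\phi^2)$ in the measure $\phi^2dt$. The covariance of two strictly monotone functions is positive if they vary in the same direction and negative otherwise. Hence $\Phi_0'>0$ for $\tau\le0$, and $\Psi'<0$ for $\tau\ge0$. ∎
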